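\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{mainthrm}[thrm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{question}[thrm]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Helson sets and the limit distributions of good sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $\{s_n\}$ is good for the mean ergodic theorem and $\alpha$ is irrational, then the limit distribution of $\{s_n\alpha\}$ vanishes on every Helson set. This answers a question of Lesigne, Quas, Rosenblatt, and Wierdl in the negative. We also determine all limits produced by good sequences with countable spectrum.
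\end{abstract}

\maketitle

\section{Introduction}

This paper proves one theorem about limits of Weyl averages and draws five groups of consequences from it. The statement needs some vocabulary, which we set up first. The applications come next, and the proofs occupy the last two sections.

Let $\T=\mathbb{R}/\Z$, let $\|x\|$ be the distance from $x$ to the nearest integer, and put $e(x)=e^{2\pi i x}$ and $e_k(x)=e(kx)$. For a finite Borel measure $\mu$ on $\T$, write $\wh\mu(k)=\int e_k\,d\mu$. A measure without atoms is \textbf{continuous}.

\begin{definition}
A strictly increasing sequence $S=\{s_n\}$ of positive integers is \textbf{good} if the limit
$$
c_S(\theta)=\lim_{N\to\infty}\frac1N\sum_{n=1}^N e(s_n\theta)
$$
exists for every $\theta\in\T$. Its \textbf{spectrum} is $\{\theta: c_S(\theta)\neq0\}$.
\end{definition}

By the spectral theorem, the good sequences are those along which the ergodic averages of every measure preserving system converge in $L^2$ (see \cite{RW}). They are also those for which $\{s_n\alpha\}$ has a limit distribution mod $1$ for every $\alpha$. This distribution is the probability measure $\mu_{S,\alpha}$ determined by
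\begin{equation}\label{eq:coeff}
\wh{\mu}_{S,\alpha}(k)=c_S(k\alpha),\qquad k\in\Z.
\end{equation}

\begin{definition}
A probability measure $\nu$ on $\T$ is \textbf{representable at} $\alpha$ if $\nu=\mu_{S,\alpha}$ for some good sequence $S$. It is \textbf{representable} if it is representable at some irrational $\alpha$.
\end{definition}

The study of representable measures was begun by E. Lesigne, A. Quas, J. Rosenblatt, and M. Wierdl in \cite{LQRW} and continued by C. Cuny and F. Parreau in \cite{CP}. The following problem was left open in \cite{LQRW}.

\begin{question}[E. Lesigne, A. Quas, J. Rosenblatt, and M. Wierdl]\label{q:main}
Is every continuous probability measure on $\T$ representable?
\end{question}

Here $\alpha$ may be chosen to suit the measure, so a counterexample has to defeat all irrationals at once. Our obstruction comes from harmonic analysis. A compact set $K\subseteq\T$ is a \textbf{Helson set} \cite{Helson} if there is a constant $C$ such that the total variation of every complex measure $\tau$ carried by $K$ is at most $C\sup_k|\wh\tau(k)|$.

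\begin{definition}
A finite positive measure $\sigma$ on $\T$ has the \textbf{Helson property} with constant $\kappa>0$ if
$$
\sup_{k\in\Z}\left|\int \phi\, e_k\,d\sigma\right|\geq\kappa
\quad\text{for every Borel function $\phi$ with $|\phi|=1$.}
$$
\end{definition}

Every non-zero finite positive measure carried by a Helson set has this property.

A function $c:\T\to\mathbb{C}$, not necessarily continuous, is \textbf{positive definite} if $\sum_{i,j}z_i\overline{z_j}\,c(\theta_i-\theta_j)\geq0$ for all finite families $z_i\in\mathbb{C}$ and $\theta_i\in\T$. A subset of $\T$ is \textbf{scattered} if each of its non-empty subsets has an isolated point. Finally, set
$$
L_\eps(c)=\{\theta\in\T:|c(\theta)|\geq\eps\}.
$$

\begin{mainthrm}\label{thm:main}
\
\begin{enumerate}
\item Let $S$ be good and $\alpha$ irrational. Then no restriction of $\mu_{S,\alpha}$ to a Borel set has the Helson property. In particular,
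$$
\mu_{S,\alpha}(K)=0\quad\text{for every Helson set $K$.}
$$
\item Let $c:\T\to\mathbb{C}$ vanish outside a countable set. Then $c=c_S$ for some good sequence $S$ if and only if $c(0)=1$, $c$ is positive definite, and $L_\eps(c)$ is scattered for every $\eps>0$.
\end{enumerate}
Furthermore, given any function $\omega(n)\to\infty$, the sequence in (2) can be chosen so that $s_{n+1}-s_n\leq\omega(n)$ for all large $n$.
\end{mainthrm}

Part (1) makes no assumption on the spectrum. Part (2) is a complete description when the spectrum is countable; we do not classify the functions $c_S$ with uncountable support. Both parts are proven in Section~\ref{sec:main}.

\subsection{Application I: Continuous measures that are never represented}

Question~\ref{q:main} arises from the gap between the two halves of the following theorem of \cite{LQRW}.

\begin{thrm}[E. Lesigne, A. Quas, J. Rosenblatt, and M. Wierdl]\label{thm:LQRW}
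Every representable measure is continuous. Every absolutely continuous probability measure is representable at every irrational $\alpha$.
\end{thrm}

We answer the question in the negative. In fact, no modulus of continuity weaker than the Lipschitz condition is enough. Given $h:(0,1)\to(0,\infty)$, call $\nu$ \textbf{$h$-regular} if $\nu(I)\leq h(|I|)$ for all sufficiently short arcs $I$.

\begin{thrm}\label{thm:answer}
Suppose that $h(t)/t\to\infty$ as $t\to0$. Then there are a compact set $K$ and a continuous $h$-regular probability measure $\nu$ carried by $K$ such that $\mu_{S,\alpha}(K)=0$ for every good $S$ and every irrational $\alpha$. Thus $\nu$ is singular with respect to every representable measure.
\end{thrm}

With $h(t)=t\log(1/t)$, the set $K$ has Hausdorff dimension $1$. The hypothesis on $h$ is sharp. If $\liminf_{t\to0}h(t)/t<\infty$, then every $h$-regular probability measure has a bounded density, and Theorem~\ref{thm:LQRW} applies to it.

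\subsection{Application II: Typical measures}

We give the space of probability measures on $\T$ its weak$^*$ topology. The continuous measures form a residual subset of this space. The next theorem therefore shows that a typical measure is a counterexample.

\begin{thrm}\label{thm:meagre}
The set of representable measures is meagre.
\end{thrm}

\subsection{Application III: Prescribing the distribution at one or several irrationals}

Theorem~\ref{thm:LQRW} concerns a single irrational. Main Theorem~\ref{thm:main} gives a necessary and sufficient condition for any finite number of them.

\begin{thrm}\label{thm:criterion}
Let $\alpha=(\alpha_1,\dots,\alpha_d)$, where $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb{Q}$, and let $\nu$ be a probability measure on $\T^d$. The following are equivalent.
\begin{enumerate}
\item There is a good sequence with countable spectrum for which $\{s_n\alpha\}$ has limit distribution $\nu$.
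\item For every $\eps>0$ the set $\{k\cdot\alpha \bmod 1: k\in\Z^d,\ |\wh\nu(k)|\geq\eps\}$ is scattered.
\end{enumerate}
If $\nu$ satisfies these conditions, then so do every probability measure $\nu'\ll\nu$ and the convolution of $\nu$ with any probability measure.
\end{thrm}

Taking $d=1$ and $\nu$ equal to Lebesgue measure recovers the second half of Theorem~\ref{thm:LQRW}.

\subsection{Application IV: The Cantor measure}

It was shown in \cite{LQRW} that there are irrationals at which the uniform measure on the middle-third Cantor set is not representable. A singular representable measure was constructed in \cite{CP}.

\begin{thrm}[C. Cuny and F. Parreau]
There is a good sequence with uncountable spectrum, and there is a singular representable measure.
\end{thrm}

We show that the Cantor measure itself is representable, together with all other continuous measures with independent and identically distributed digits.

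\begin{thrm}\label{thm:cantor}
Let $b\geq2$, and let $\nu$ be the law of $\sum_{j\geq1}E_jb^{-j}$, where the digits $E_j\in\{0,\dots,b-1\}$ are independent, identically distributed, and not almost surely constant. Suppose that $\alpha$ is irrational and that $\{b^j\alpha:j\geq0\}$ has countable closure in $\T$. Then $\nu$ is representable at $\alpha$ by a sequence with countable spectrum.
\end{thrm}

The hypothesis holds for $\alpha=\sum_i b^{-n_i}$ whenever $n_{i+1}-n_i\to\infty$, since every accumulation point of the orbit is then $0$ or a negative power of $b$. The Cantor set is a set of uniqueness for trigonometric series \cite[Chapter IX]{Zygmund}. So Helson sets cannot be replaced by closed sets of uniqueness in Main Theorem~\ref{thm:main}.

\subsection{Application V: Riesz products}

Let $n_j$ be positive integers with $n_{j+1}\geq3n_j$, and let $a_j\in[-1,1]$. The \textbf{Riesz product} $\prod_j(1+a_j\cos2\pi n_jx)$ is the weak$^*$ limit of its partial products. It is a probability measure, and it is singular when $\sum a_j^2=\infty$ \cite[Chapter V]{Zygmund}.

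\begin{thrm}\label{thm:riesz}
Suppose that $\alpha$ is irrational and that $\{n_j\alpha:j\geq1\}$ has countable closure in $\T$. Then every Riesz product with frequencies $n_j$ is representable at $\alpha$ by a sequence with countable spectrum.
\end{thrm}

For example, $\prod_{j\geq2}(1+\cos2\pi j!\,x)$ is representable at Euler's number $\sum 1/n!$. Theorems~\ref{thm:answer}, \ref{thm:meagre}, \ref{thm:criterion}, \ref{thm:cantor}, and \ref{thm:riesz} are proven in Section~\ref{sec:app}.

\section{Proof of the main theorem}\label{sec:main}

\subsection{Level sets}

We will use the following classical theorem (see \cite[Theorem 24.14]{Kechris}).

\begin{thrm}[R. Baire]\label{thm:baire}
A pointwise limit of a sequence of continuous complex functions on a compact metric space has a dense set of points of continuity.
\end{thrm}

The first assertion below is a known category argument; compare \cite{LQRW}.

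\begin{lem}\label{lem:level}
Let $S$ be good and $\eps>0$. Then $L_\eps(c_S)$ is nowhere dense. If the spectrum of $S$ is countable, then $L_\eps(c_S)$ is scattered.
\end{lem}

\begin{proof}
We have $\int_\T|N^{-1}\sum_{n\leq N}e(s_n\theta)|^2\,d\theta=1/N$, so $c_S=0$ almost everywhere. Hence $c_S$ vanishes at each of its points of continuity, and each such point has a neighborhood that misses $L_\eps(c_S)$. These points are dense by Theorem~\ref{thm:baire}.

Now let the spectrum be countable, and suppose that a non-empty set $D\subseteq L_\eps(c_S)$ has no isolated point. Then $\overline D$ is perfect, so its non-empty relatively open subsets are uncountable. Each of them contains a zero of $c_S$ as well as a point of $D$. Thus the restriction of $c_S$ to $\overline D$ is nowhere continuous, contrary to Theorem~\ref{thm:baire}.
\end{proof}

The next fact is also classical. We include its short proof.

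\begin{lem}\label{lem:Fsigma}
If $L\subseteq\T$ is scattered, then $\T\setminus L$ is an $F_\sigma$ set.
\end{lem}

\begin{proof}
Let $U$ be the union of all open arcs $V$ with rational endpoints such that $V\setminus L$ is $F_\sigma$. Then $U\setminus L$ is $F_\sigma$. If $L\setminus U$ is non-empty, there are a point $x$ and an open arc $V$ with rational endpoints such that $V\cap(L\setminus U)=\{x\}$. In that case
$$
V\setminus L=\big(V\cap(U\setminus L)\big)\cup\big((V\setminus\{x\})\setminus U\big)
$$
is $F_\sigma$, which gives the contradiction $x\in U$. So $L\subseteq U$, and $\T\setminus L=(U\setminus L)\cup(\T\setminus U)$.
\end{proof}

\subsection{Measures with the Helson property}

The Helson property says that each unimodular function correlates with some character $e_k$. We will show that for a random function one may also prescribe the position of $k\alpha$.

Concentration of measure on groups of unimodular functions was used by E. Glasner \cite{Glasner} to construct an extremely amenable monothetic group. Related connections between large Fourier coefficients of continuous measures and the Bohr topology appear in the work of Y. Katznelson \cite{Katznelson} and J. T. Griesmer \cite{Griesmer}. We need only the following consequence of the Efron--Stein inequality \cite[Theorem 3.1]{BLM}.

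\begin{thrm}[B. Efron and C. Stein]\label{thm:ES}
Let $X$ be a real function of independent random variables $z_1,\dots,z_J$. If changing only $z_l$ changes $X$ by at most $d_l$, then $\operatorname{Var}X\leq\frac12\sum_l d_l^2$.
\end{thrm}

\begin{lem}\label{lem:arcs}
Let $\sigma$ be a continuous measure of mass at most $1$ that has the Helson property with constant $\kappa$. Let $\alpha$ be irrational, and let $I_1,\dots,I_r$ be non-empty open arcs. Then there are a Borel function $\phi$ with $|\phi|=1$ and integers $k_1,\dots,k_r$ such that
$$
k_i\alpha\in I_i\quad\text{and}\quad\left|\int\phi\,e_{k_i}\,d\sigma\right|\geq\frac\kappa2
\qquad(1\leq i\leq r).
$$
\end{lem}

\begin{proof}
For a bounded Borel function $\phi$, put
$$
\Phi_i(\phi)=\sup\left\{\left|\int\phi\,e_k\,d\sigma\right|:k\in\Z,\ k\alpha\in I_i\right\}.
$$
Then
\begin{equation}\label{eq:lip}
|\Phi_i(\phi)-\Phi_i(\phi')|\leq\int|\phi-\phi'|\,d\sigma.
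\end{equation}
Since $\Z\alpha$ is dense and $\T$ is compact, there is a finite set $M\subseteq\Z$ such that, for each $i$, the arcs $I_i+m\alpha$ with $m\in M$ cover $\T$. So for each $i$, every integer has the form $k+m$ with $k\alpha\in I_i$ and $m\in M$. The Helson property now gives
\begin{equation}\label{eq:cover}
\max_{m\in M}\Phi_i(\phi\,e_m)\geq\kappa\quad\text{whenever }|\phi|=1.
\end{equation}

Set $\eta=\kappa/8$ and choose $\rho>0$ with $2\rho/\eta^2<1/\max\{r,|M|\}$. As $\sigma$ is continuous, we may partition $\T$ into arcs $A_1,\dots,A_J$ and choose $x_l\in A_l$ so that
$$
\sigma(A_l)\leq\rho\quad\text{and}\quad|e_m(x)-e_m(x_l)|\leq\eta
\qquad(x\in A_l,\ m\in M).
$$
Let $z=(z_1,\dots,z_J)$ have independent coordinates that are uniform on the unit circle. Define
$$
\phi_z=\sum_l z_l\mathbf 1_{A_l},\qquad X_i(z)=\Phi_i(\phi_z),\qquad z^{(m)}=\big(z_l\,e_m(x_l)\big)_{l=1}^J.
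$$
The function $\phi_{z^{(m)}}$ is uniformly within $\eta$ of $\phi_ze_m$. By \eqref{eq:lip} and \eqref{eq:cover}, we have $\max_{m\in M}X_i(z^{(m)})\geq\kappa-\eta$ for every $z$. Each $z^{(m)}$ has the same law as $z$. Therefore
\begin{equation}\label{eq:prob}
\mathbb{P}(X_i\geq\kappa-\eta)\geq\frac1{|M|}.
\end{equation}

By \eqref{eq:lip}, changing $z_l$ changes $X_i$ by at most $2\sigma(A_l)$. Theorem~\ref{thm:ES} gives $\operatorname{Var}X_i\leq2\sum_l\sigma(A_l)^2\leq2\rho$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\mathbb{P}\big(|X_i-\mathbb{E}X_i|>\eta\big)<\frac1{\max\{r,|M|\}}.
\end{equation}
Comparing \eqref{eq:prob} with \eqref{eq:cheb}, we get $\mathbb{E}X_i\geq\kappa-2\eta$ for each $i$. A second use of \eqref{eq:cheb} provides a single $z$ with $X_i(z)\geq\kappa-3\eta>\kappa/2$ for all $i\leq r$. Take $\phi=\phi_z$.
\end{proof}

\begin{proof}[Proof of part (1) of Main Theorem~\ref{thm:main}]
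Write $\mu=\mu_{S,\alpha}$, and suppose that the restriction $\sigma$ of $\mu$ to a Borel set $A$ has the Helson property with constant $\kappa$. We claim that there is a $\beta>0$ with the following property. For any finitely many non-empty open arcs $I_1,\dots,I_r$ there are a Borel function $\psi$ with $|\psi|\leq1$ and integers $k_i$ such that
\begin{equation}\label{eq:corr}
k_i\alpha\in I_i\quad\text{and}\quad\left|\int\psi\,e_{k_i}\,d\mu\right|\geq\beta\qquad(1\leq i\leq r).
\end{equation}
If $\sigma$ has an atom at $x_0$, take $\psi=\mathbf 1_{\{x_0\}}$, $\beta=\mu(\{x_0\})$, and any $k_i$ with $k_i\alpha\in I_i$. Otherwise apply Lemma~\ref{lem:arcs} and take $\psi=\phi\mathbf 1_A$ and $\beta=\kappa/2$.

Fix an integer $r\geq2/\beta^2$, put $\eps=\beta^2/2$, and let $L$ be the closure of $L_\eps(c_S)$. This set is nowhere dense by Lemma~\ref{lem:level}. For $i\neq j$ the map $t\mapsto t_i-t_j$ from $\T^r$ to $\T$ is continuous and open, so the preimage of $L$ is closed and nowhere dense. Thus we may choose the arcs so that
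$$
(I_i-I_j)\cap L=\emptyset\qquad(i\neq j).
$$
Let $\psi$ and $k_i$ satisfy \eqref{eq:corr} for these arcs. By \eqref{eq:coeff}, we have $|\wh\mu(k_i-k_j)|<\eps$ for $i\neq j$. Choose $\zeta_i$ of modulus $1$ so that $\zeta_i\int\psi e_{k_i}\,d\mu$ is real and at least $\beta$. The Cauchy--Schwarz inequality yields
$$
r^2\beta^2\leq\int\Big|\sum_{i=1}^r\zeta_ie_{k_i}\Big|^2d\mu
\leq r+\sum_{i\neq j}|\wh\mu(k_i-k_j)|
<r+r^2\eps\leq r^2\beta^2,
$$
a contradiction.
\end{proof}

\subsection{Finite blocks}

The sequence in part (2) will be assembled from finite blocks. As in \cite{LQRW}, we pass from weights to sets by random selection. For a finite non-empty $B\subseteq\N$, write
$$
W_B(\theta)=\frac1{|B|}\sum_{n\in B}e(n\theta).
$$

\begin{lem}\label{lem:block}
Let $E\subseteq\T$ be a finite set containing $0$. Suppose that $a:E\to\mathbb{C}$ satisfies $a(0)=1$ and
$$
w(n):=\sum_{\gamma\in E}a(\gamma)e(-n\gamma)\geq0\qquad(n\in\N).
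$$
Let $\delta>0$, and let $V_\gamma\ni\gamma$ for $\gamma\in E$ be pairwise disjoint open arcs. Then there is a finite non-empty $B\subseteq\N$ such that
\begin{enumerate}
\item $|W_B(\gamma)-a(\gamma)|\leq\delta$ for $\gamma\in E$;
\item $|W_B(\theta)|\leq|a(\gamma)|+\delta$ for $\gamma\in E$ and $\theta\in V_\gamma$;
\item $|W_B(\theta)|\leq\delta$ for $\theta\notin\bigcup_\gamma V_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C=\sum_\gamma|a(\gamma)|$, so that $0\leq w\leq C$. For a large integer $H$, let $\xi_1,\dots,\xi_H$ be independent $\{0,1\}$-valued variables with $\mathbb{E}\xi_n=w(n)/C$, and set
$$
P(\theta)=\sum_{n=1}^H\Big(\xi_n-\frac{w(n)}C\Big)e(n\theta).
$$
Fix $\theta$. By Hoeffding's inequality \cite[Theorem 2.8]{BLM}, each of $|\operatorname{Re}P(\theta)|$ and $|\operatorname{Im}P(\theta)|$ exceeds $H^{2/3}$ with probability at most $2\exp(-2H^{1/3})$. So for large $H$ there is an outcome with $|P(l/H^2)|\leq2H^{2/3}$ for all $0\leq l<H^2$. Since $|P'|\leq2\pi H^2$, this outcome satisfies $\sup|P|\leq2H^{2/3}+2\pi$.

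Let $B=\{n\leq H:\xi_n=1\}$ for this outcome, and put $\Delta_H(t)=H^{-1}\sum_{n\leq H}e(nt)$. Uniformly in $\theta$, as $H\to\infty$,
\begin{equation}\label{eq:bumps}
\frac CH\sum_{n\in B}e(n\theta)=\sum_{\gamma\in E}a(\gamma)\Delta_H(\theta-\gamma)+o(1).
\end{equation}
We have $|\Delta_H|\leq1=\Delta_H(0)$, and $\Delta_H(\theta-\gamma)\to0$ uniformly for $\theta\notin V_\gamma$. Taking $\theta=0$ shows that $C|B|/H\to1$. Hence the left side of \eqref{eq:bumps} may be replaced by $W_B(\theta)$, and all three assertions hold once $H$ is large.
\end{proof}

\subsection{The construction}\label{sec:construction}

Suppose that $c$ vanishes outside a countable set, that $c(0)=1$, that $c$ is positive definite, and that every $L_\eps(c)$ is scattered. Let $\omega(n)\to\infty$ be given.

Let $\Gamma$ be the group generated by the points where $c\neq0$. It is countable and abelian, so it has a F{\o}lner sequence. That is, there are finite non-empty sets $F_j\subseteq\Gamma$ with $|F_j\cap(F_j+\gamma)|/|F_j|\to1$ for every $\gamma\in\Gamma$. Define
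$$
\Gamma_j=F_j-F_j,\qquad a_j(\gamma)=c(\gamma)\,\frac{|F_j\cap(F_j+\gamma)|}{|F_j|}.
$$
Then $a_j(0)=1$ and $|a_j|\leq|c|$. Each $\gamma\in\Gamma$ lies in $\Gamma_j$ for all large $j$, and $a_j(\gamma)\to c(\gamma)$. Since $c$ is positive definite,
$$
\sum_{\gamma\in\Gamma_j}a_j(\gamma)e(-n\gamma)
=\frac1{|F_j|}\sum_{\gamma',\gamma''\in F_j}e(-n\gamma')\,\overline{e(-n\gamma'')}\,c(\gamma'-\gamma'')\geq0.
$$

By Lemma~\ref{lem:Fsigma}, for each $m\geq1$ there are compact sets $C_{m,1}\subseteq C_{m,2}\subseteq\cdots$ whose union is $\T\setminus L_{1/m}(c)$. For each $j$, choose pairwise disjoint open arcs $V_{j,\gamma}\ni\gamma$, for $\gamma\in\Gamma_j$, so short that
\begin{equation}\label{eq:avoid}
V_{j,\gamma}\cap C_{m,j}=\emptyset\quad\text{whenever }m\leq j\text{ and }\gamma\in L_{1/m}(c).
\end{equation}
Let $B_j$ be the block given by Lemma~\ref{lem:block} for $\Gamma_j$, $a_j$, these arcs, and $\delta=1/j$.

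The set
$$
T_j=\{t\in\N:|e(t\gamma)-1|\leq1/j\text{ for all }\gamma\in\Gamma_j\}
$$
has bounded gaps, because rotations of a torus are uniformly recurrent. Choose $G_j\geq\max B_j$ so that any $G_j$ consecutive positive integers include a member of $T_j$. Then choose an integer $R_j$ with
\begin{equation}\label{eq:R}
R_j\geq j\,|B_{j+1}|\quad\text{and}\quad\omega(n)\geq2G_{j+1}\text{ for all }n\geq R_j.
\end{equation}

We lay down $R_1$ translates of $B_1$, then $R_2$ translates of $B_2$, and so on. Each translate of $B_j$ is $B_j+t$, where $t$ is the least member of $T_j$ that exceeds all integers already laid down. Call the resulting sets $D_1,D_2,\dots$, and let $S=\{s_n\}$ be the increasing enumeration of their union.

\begin{lem}\label{lem:conv}
For every $\theta\in\T$ we have $W_{D_i}(\theta)\to c(\theta)$ as $i\to\infty$.
\end{lem}

\begin{proof}
Write $D_i=B_j+t$ with $t\in T_j$. Then $W_{D_i}(\theta)=e(t\theta)W_{B_j}(\theta)$, and $j\to\infty$ as $i\to\infty$.

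If $\theta\in\Gamma$, then $\theta\in\Gamma_j$ for large $j$. Hence $|W_{D_i}(\theta)-a_j(\theta)|\leq2/j$, and $a_j(\theta)\to c(\theta)$.

If $\theta\notin\Gamma$, then $c(\theta)=0$. Fix $m$. For all large $j$ we have $j\geq m$ and $\theta\in C_{m,j}$. If $\theta$ lies in some $V_{j,\gamma}$, then \eqref{eq:avoid} forces $\gamma\notin L_{1/m}(c)$, so $|a_j(\gamma)|<1/m$. Whether or not $\theta$ lies in one of these arcs, Lemma~\ref{lem:block} gives $|W_{D_i}(\theta)|\leq1/m+1/j$. Since $m$ is arbitrary, $W_{D_i}(\theta)\to0$.
\end{proof}

\begin{proof}[Proof of the rest of Main Theorem~\ref{thm:main}]
If $S$ is good, then $c_S(0)=1$, and $c_S$ is positive definite because it is a limit of averages of characters. Together with Lemma~\ref{lem:level}, this proves that the conditions in (2) are necessary.

For sufficiency, take the sequence $S$ constructed above. By Lemma~\ref{lem:conv},
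$$
W_{D_1\cup\dots\cup D_i}(\theta)=\frac{\sum_{l\leq i}|D_l|\,W_{D_l}(\theta)}{\sum_{l\leq i}|D_l|}\longrightarrow c(\theta).
$$
Suppose that $s_N$ lies in $D_{i+1}$, a translate of $B_{j+1}$ with $j\geq1$, and put $N'=\sum_{l\leq i}|D_l|$. By \eqref{eq:R}, we have $N'\geq R_j\geq j(N-N')$. So the averages of $e(s_n\theta)$ over $n\leq N$ and over $n\leq N'$ differ by at most $2/j$. Thus $S$ is good and $c_S=c$.

Finally, if $s_{n+1}$ lies in a translate of $B_{j+1}$ with $j\geq1$, then $n\geq R_j$ and $s_{n+1}-s_n\leq2G_{j+1}\leq\omega(n)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Measures that are not representable}

Fix a sequence $\{g_j\}$ that is dense in the space $C(\T,\mathbb{R})$ with the uniform norm. This space has no isolated points, so each of its elements is the limit of a subsequence of $\{g_j\}$. A unimodular Borel function has the form $e(g)$ with $g$ bounded, real, and Borel. Hence, for every finite positive measure $\sigma$,
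\begin{equation}\label{eq:dense}
\text{every Borel $\phi$ with $|\phi|=1$ lies in the $L^1(\sigma)$-closure of }\{e(g_j):j\geq1\}.
\end{equation}

Helson sets that are large in the sense of Hausdorff measure go back to I. Wik \cite{Wik} and R. Kaufman \cite{Kaufman}. We give a direct construction with Cantor series. It uses the fact that a single digit controls $q_1\cdots q_nx \bmod 1$, which D. Airey and B. Mance \cite{AM} used to prescribe distribution functions on sets of full dimension.

\begin{proof}[Proof of Theorem~\ref{thm:answer}]
Choose integers $n_1\geq2$ and $n_{j+1}\geq n_j+2$ such that
\begin{equation}\label{eq:h}
h(t)\geq6(j+1)!\,t\quad\text{for }0<t\leq2^{1-n_j}.
\end{equation}
Put $q_{n_j}=j+1$, and put $q_n=2$ for all other $n$. Let $Q_n=q_1\cdots q_n$. To a sequence of digits $E_n\in\{0,\dots,q_n-1\}$ we attach the numbers
$$
x_n=\sum_{i=1}^n\frac{E_i}{Q_i},\qquad x=\lim_{n\to\infty}x_n,
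$$
so that $0\leq x-x_n\leq1/Q_n$. Call the digit sequence \textbf{admissible} if, for every $j$,
$$
E_{n_j}=\lfloor(j+1)y_j\rfloor,\quad\text{where $y_j$ is the fractional part of $g_j(x_{n_j-1})$.}
$$
The admissible sequences form a compact set. Let $K$ be its image in $\T$.

Put $k_j=Q_{n_j-1}$. Then $k_jx_{n_j-1}$ is an integer. For an admissible sequence, both $k_j(x-x_{n_j-1})$ and $y_j$ lie in the interval $[E_{n_j}/(j+1),(E_{n_j}+1)/(j+1)]$. Therefore
$$
\|k_jx-g_j(x_{n_j-1})\|\leq\frac1{j+1}.
$$
If $g_j\to g$ uniformly along a subsequence, then $e_{k_j}\to e(g)$ uniformly on $K$ along that subsequence. So every complex measure $\tau$ carried by $K$ satisfies
$$
\sup_k|\wh\tau(k)|\geq\sup_{g\in C(\T,\mathbb{R})}\left|\int e(g)\,d\tau\right|=|\tau|(K).
$$
The equality follows from the polar decomposition of $\tau$ and \eqref{eq:dense}. Thus $K$ is a Helson set, and Main Theorem~\ref{thm:main} gives $\mu_{S,\alpha}(K)=0$ for all good $S$ and all irrational $\alpha$.

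Let $\nu$ be the law of $x$ when the digits outside the positions $n_j$ are independent and uniform on $\{0,1\}$ and the sequence is admissible. There are infinitely many free digits, and a point of $\T$ comes from at most two digit sequences. So $\nu$ is continuous.

Let $I$ be a sufficiently short arc. Choose $n$ with $1/Q_{n+1}\leq|I|<1/Q_n$, and let $j\geq1$ be the largest index with $n_j\leq n+1$. If $x\in I$, then $x_n$ has one of at most three values. Each value has probability at most $Q_n^{-1}\prod_{n_i\leq n}(i+1)$. Hence
$$
\nu(I)\leq3\,|I|\,q_{n+1}\prod_{n_i\leq n}(i+1)\leq6(j+1)!\,|I|.
$$
Since $|I|<2^{-n}\leq2^{1-n_j}$, inequality \eqref{eq:h} gives $\nu(I)\leq h(|I|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meagre}]
Let $\mathcal{U}_j$ be the set of probability measures $\nu$ such that $|\int e(g_j)\,e_k\,d\nu|>1/2$ for some $k\in\Z$. This set is open. By Kronecker's theorem it contains every probability measure supported on finitely many points which, together with $1$, are linearly independent over $\mathbb{Q}$. So it is dense, and $\bigcap_j\mathcal{U}_j$ is residual.

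By \eqref{eq:dense}, each measure in this intersection has the Helson property with constant $1/2$. By Main Theorem~\ref{thm:main}, none of them is representable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}, Theorem~\ref{thm:cantor}, and Theorem~\ref{thm:riesz}}

Subsets and translates of scattered sets are scattered. So is the union of two scattered sets $L$ and $L'$. To see this, suppose that a non-empty $D\subseteq L\cup L'$ has no isolated point. Then $D$ meets $L$, so there is an open set $V$ for which $V\cap D\cap L$ is a single point $x$. The set $(V\setminus\{x\})\cap D$ is then a non-empty subset of $L'$ without isolated points, which is impossible.

Countable compact sets are also scattered, because non-empty perfect sets are uncountable.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For a good sequence $S$, Weyl's criterion says that $\{s_n\alpha\}$ has limit distribution $\nu$ exactly when $c_S(k\cdot\alpha)=\wh\nu(k)$ for all $k\in\Z^d$. So (1) implies (2) by Lemma~\ref{lem:level}.

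Assume (2). The homomorphism $k\mapsto k\cdot\alpha$ from $\Z^d$ to $\T$ is injective. Define $c(k\cdot\alpha)=\wh\nu(k)$, and let $c=0$ off its image. The function $c$ is positive definite on the image. It is therefore positive definite on $\T$, since each defining sum splits into sums over single cosets of the image. Main Theorem~\ref{thm:main} now gives (1).

Convolution with a probability measure does not increase $|\wh\nu|$, so it preserves (2). Finally, let $\nu'=f\nu$ and $\eps>0$. Choose a non-zero trigonometric polynomial $\sum_{m\in M}u_me(m\cdot x)$ within $\eps/2$ of $f$ in $L^1(\nu)$. If $|\wh{\nu'}(k)|\geq\eps$, then
$$
|\wh\nu(k+m)|\geq\frac{\eps}{2\sum_{m'\in M}|u_{m'}|}\quad\text{for some }m\in M.
$$
So the set in (2) for $\nu'$ is covered by finitely many translates of a scattered set, and is scattered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Let $p_i$ be the probability of the digit $i$. Choose $u<v$ with $p_up_v>0$, and put $d=v-u$. Since $1-\cos2\pi t\geq8\|t\|^2$,
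$$
\Big|\sum_ip_ie(it)\Big|^2=1-\sum_{i,i'}p_ip_{i'}\big(1-\cos2\pi(i-i')t\big)\leq\exp\big(-16p_up_v\|dt\|^2\big).
$$
We have $\wh\nu(k)=\prod_{j\geq1}\sum_ip_ie(ik/b^j)$. Fix $0<\eps<1$ and suppose that $|\wh\nu(k)|\geq\eps$. With $\delta_j=\|dk/b^j\|$, we obtain
$$
\sum_{j\geq0}\delta_j^2\leq\frac{\log(1/\eps)}{8p_up_v}.
$$

Let $m_j$ be an integer nearest to $dk/b^j$, and put $t_j=m_j-bm_{j+1}$. Since $m_0=dk$ and $m_j=0$ for large $j$, we have $dk=\sum_{j\geq0}t_jb^j$. The $t_j$ are integers with $|t_j|\leq\delta_j+b\delta_{j+1}$. Hence
$$
\sum_j|t_j|\leq\sum_jt_j^2\leq(1+b)^2\sum_j\delta_j^2\leq r,
$$
where the positive integer $r$ depends only on $\eps$ and $\nu$. Thus $dk$ is a sum of at most $r$ numbers of the form $\pm b^j$.

Let $Y$ be the closure of $\{0\}\cup\{\pm b^j\alpha:j\geq0\}$, and let $Y_r$ be its $r$-fold sumset. Both are countable and compact. We have shown that $k\alpha$ belongs to $\{\theta:d\theta\in Y_r\}$. This set is also countable and compact, so it is scattered. Theorem~\ref{thm:criterion} completes the proof.
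\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
Let $\nu$ be the Riesz product. If $k=\sum_j\eta_jn_j$ is a finite sum with $\eta_j\in\{-1,0,1\}$, then $\wh\nu(k)=\prod_{\eta_j\neq0}(a_j/2)$. All other Fourier coefficients vanish \cite[Chapter V]{Zygmund}. So $|\wh\nu(k)|\geq2^{-r}$ implies that $k\alpha$ lies in the $r$-fold sumset of the closure of $\{0\}\cup\{\pm n_j\alpha:j\geq1\}$. This sumset is countable and compact, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
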